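\documentclass[a4paper,reqno,twoside]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\Mil}{\mathsf{M}}
\newcommand{\Ril}{\mathsf{R}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Time}{\mathbb{T}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Quasi}{\mathcal{Q}}
\newcommand{\Semi}{\mathcal{S}}
\newcommand{\Mart}{\mathcal{M}}
\newcommand{\Ult}{\mathcal{U}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\energy}[1]{[\![ #1 ]\!]}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\mv}{mv}
\DeclareMathOperator{\re}{Re}
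\numberwithin{equation}{section}

\begin{document}

\title[Noncommutative semimartingales]
{Noncommutative semimartingales and their quadratic variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L53, 81S25; Secondary 60G44, 60H05}
\keywords{Noncommutative martingale, quadratic variation, quantum
stochastic integral, It\^o formula, quasimartingale, quasifree state}

\begin{abstract}
Every square-integrable martingale, in an arbitrary filtration of a
tracial von Neumann algebra, is shown to have a quadratic variation:
its sums of squared increments converge in $L^1$-norm. No continuity
is required of the martingale or of the filtration. The proof rests
on a left-limit theorem, which also yields two-sided stochastic
integrals as limits of Riemann sums, an It\^o formula with jumps, and
a unitary exponential for every selfadjoint $L^2$-martingale.
Quadratic variation exists too for filtrations with a faithful state
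and state-preserving expectations, such as the Type III quasifree
filtrations; there every operator splits into creation, preservation
and annihilation parts. Neither square-integrability nor faithfulness
can be dropped.
\end{abstract}
\maketitle

\section*{Introduction}

The theory of Kunita and Watanabe (\cite{KW}) has two halves. One
represents the martingales of a given noise as stochastic integrals.
The other is a calculus for square-integrable martingales in general,
in which no noise is given. The first half has noncommutative
versions for Clifford noise (\cite{BSW}), free noise (\cite{BiS}) and
quasifree noise (\cite{HuL}, and the paper of Lindsay and
Margetts~\cite{LM} which is our starting point), and a partial version
in Fock space (\cite{PS}). In each of these the integral and the It\^o
table are built from the special structure of the noise. The subject
of this paper is the second half.

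Our main result, Theorem~\ref{main}, is that for any filtration
$(\Mil_t)$ of a tracial von Neumann algebra, and any two
$L^2$-martingales, the limit
\begin{equation}\label{intro}
 [x,y] = \lim_\sigma \sum_k
 (x_{t_{k+1}} - x_{t_k})(y_{t_{k+1}} - y_{t_k})
\end{equation}
exists in $L^1$-norm as the partition $\sigma = \{t_k\}$ is refined.
For commutative algebras this is a theorem of Dol\'eans (\cite{Dol}).
A general calculus comes with it. Two-sided Riemann sums converge
(Theorem~\ref{integrals}). It\^o's formula holds in its classical
shape, with a continuous bracket term and a sum over jumps
(Theorem~\ref{Ito}). Every selfadjoint $L^2$-martingale has a unitary
product integral (Theorem~\ref{exponential}). The
limit~\eqref{intro} also exists when the trace is replaced by a
faithful state which the conditional expectations preserve
(Theorem~\ref{type III}), so all the filtrations of~\cite{LM} are
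covered.

Classically one uses the fact that almost every path has left limits
at all times, and then applies dominated convergence along the path.
Here there are no paths. Nor is convergence at each fixed time enough,
since the bracket of a martingale may be singular in time. Our
substitute is Theorem~\ref{left limits}: a bounded quasimartingale has
left limits in mean square with respect to \emph{every} positive
operator-valued measure on the time axis. The proof cuts the process
into three pieces. Two are controlled in operator norm, off a small
projection. The third has finite variation, and is controlled by the
positivity of the trace of a product of two positive operators.

Earlier general theories either assume continuity or avoid the
limit~\eqref{intro}. Doob--Meyer decompositions were obtained by
Barnett and Wilde (\cite{BW}). \L uczak constructed the quadratic
variation of $L^p$-martingales, $p>2$, under a form of path continuity
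(\cite{Luc}). Jekel, Kemp and Nikitopoulos developed integrals,
covariations and an It\^o formula under continuity hypotheses
(\cite{JKN}), and have since studied $L^p$-integrators (\cite{JKN2}).
The closest work is the memoir of Junge and Perrin (\cite{JuP}), which
treats martingales with jumps and proves Burkholder--Gundy
inequalities in continuous time; brackets and Hardy norms are defined
there by limits along an ultrafilter of partitions. To our knowledge
the existence of the limit~\eqref{intro} was not known even for
bounded martingales.

Two restrictions should be noted. The It\^o formula and the product
integral are proved for traces only. Also the full operator filtration
of Fock space, whose vacuum state is not faithful, is excluded. There
Attal's algebra of regular semimartingales (\cite{Att}) has a
calculus, but the mechanism of Journ\'e and Meyer (\cite{JoM}) makes
the sums in~\eqref{intro} diverge for some bounded martingales. Our
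last theorem shows that this cannot happen when the vacuum is
separating.

The paper is arranged as follows. Section~\ref{s: quasi} introduces
the processes and measures that we use, and Section~\ref{s: cont}
separates continuous martingales from purely discontinuous ones. The
left-limit theorem is proved in Section~\ref{s: left}. Integrals and
brackets are constructed in Section~\ref{s: bracket} and applied in
Section~\ref{s: Ito}. Section~\ref{s: III} removes the trace. Three
standard estimates are collected in an appendix.

\medskip
\noindent\emph{Notational conventions}.
Time runs through a totally ordered set $\Time$ with least element $0$
and greatest element $1$; this includes $[0,\infty]$, after
relabelling. An \emph{interval} is a set $I = (s,t]$ with $s<t$ in
$\Time$, and we put $I^- = s$, $I^+ = t$ and $d_I X = X_t - X_s$. A
\emph{partition} $\sigma$ is a finite subset of $\Time$ containing $0$
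and $1$, and $I\in\sigma$ means that $I$ joins consecutive points of
$\sigma$. Partitions are directed by inclusion, and $\lim_\sigma$ is
the limit along this net. The letter $\Ult$ denotes any ultrafilter on
the set of partitions which contains all the sets
$\{\sigma: \sigma\supset\sigma_0\}$. A \emph{filtration} is an
increasing family $(\Mil_t)_{t\in\Time}$ of unital von Neumann
subalgebras of $\Mil = \Mil_1$. An unadorned norm is the operator norm,
or the norm of a Hilbert space vector; $e^\perp = 1-e$; and inner
products are linear on the right.

\section{Quasimartingales and positive measures}\label{s: quasi}

\emph{Until Section~\ref{s: III}, $\Mil$ has a faithful normal tracial
state $\tau$, and a filtration is fixed.} Write $L^p$ for
$L^p(\Mil,\tau)$ and $E_t$ for the trace-preserving expectation onto
$\Mil_t$. A \emph{process} is a family $X = (X_t)$ with
$X_t \in L^2(\Mil_t)$; it is \emph{bounded} if
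$\norm{X}_\infty := \sup_t \norm{X_t}$ is finite. A \emph{martingale}
is a process $x_t = E_t x$ with $x \in L^2$, and is identified with
$x$. Set
\begin{gather*}
 \Var(X) := \sup_\sigma \sum_{I\in\sigma} \norm{d_I X}_1, \qquad
 \mv(X) := \sup_\sigma \sum_{I\in\sigma} \norm{E_{I^-} d_I X}_1, \\
 \energy{X}^2 := \sup_\sigma \sum_{I\in\sigma} \norm{d_I X}_2^2, \qquad
 [X,Y]_\sigma := \sum_{I\in\sigma} d_I X\, d_I Y.
\end{gather*}
We shall use the relations
\begin{gather}
 \sum\nolimits_{I\in\sigma} \norm{d_I X\, d_I Y}_1
 \leq \energy{X}\,\energy{Y}, \label{CS}\\
 d_I(XY) = X_{I^-}\, d_I Y + d_I X\, Y_{I^-} + d_I X\, d_I Y.
 \label{parts}
\end{gather}

\begin{defn}
The space $\Quasi$ of \emph{bounded quasimartingales} consists of the
bounded processes $X$ with $\mv(X) < \infty$. A \emph{semimartingale}
is the sum of an element of $\Quasi$ and a martingale; these form the
space $\Semi$.
\end{defn}

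\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item[(a)] If $X\in\Semi$ then $\mv(X)$ and $\energy{X}$ are finite.
\item[(b)] $\Quasi$ is a $*$-algebra.
\item[(c)] For $x\in\Mil$ and any partition $\sigma$,
\[
 \norm{[x,x^*]_\sigma}_2 \leq 3\norm{x}^2 \ \text{ and } \
 \Big\lVert \sum_{I\in\sigma} E_{I^-}(d_I x\, d_I x^*)\Big\rVert_2
 \leq 5\norm{x}^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A martingale has $\mv(x) = 0$ and $\energy{x}\leq\norm{x}_2$. For
$X\in\Quasi$, summing the identity
\[
 \norm{X_{I^+}}_2^2 - \norm{X_{I^-}}_2^2
 = \norm{d_I X}_2^2 + 2\re\tau(X_{I^-}^*\, E_{I^-} d_I X)
\]
gives $\energy{X}^2 \leq \norm{X}_\infty^2 + 2\norm{X}_\infty \mv(X)$.

(b) Apply $E_{I^-}$ to~\eqref{parts}, and use~\eqref{CS} and (a).

(c) Sum~\eqref{parts} with $X = x$ and $Y = x^*$. The left side has
norm at most $\norm{x}^2$. Each of the first two sums on the right has
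orthogonal terms, and so has $L^2$-norm at most $\norm{x}^2$. This gives
the first bound. The two sums in (c) differ by
$\sum (1-E_{I^-})(d_I x\, d_I x^*)$, whose terms are also orthogonal and
whose $L^2$-norm is at most $2\norm{x}\norm{x}_2$.
\end{proof}

The next proof is Rao's (\cite{Rao}).

\begin{propn}\label{Rao}
Each $X\in\Semi$ is a sum $m + A$, where $m$ is a martingale with
$m_0 = 0$ and $\Var(A) < \infty$. If $X$ is selfadjoint then $m$ and
$A$ may be taken selfadjoint.
\end{propn}

\begin{proof}
The elements $m^\sigma := \sum_{I\in\sigma}(1 - E_{I^-})d_I X$ satisfy
$\norm{m^\sigma}_2 \leq \energy{X}$. Let $m$ be their weak limit along
$\Ult$, and put $A = X - m$. If $\sigma\supset\sigma_0$ and
$J\in\sigma_0$, then
\[
 d_J X - d_J m^\sigma
 = \sum_{I\in\sigma,\, I\subset J} E_{I^-} d_I X .
\]
The $L^1$-norm is weakly lower semicontinuous on $L^2$, so
$\sum_{J\in\sigma_0}\norm{d_J A}_1 \leq \mv(X)$.
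\end{proof}

\begin{rem}
It follows that a bounded process lies in $\Quasi$ exactly when the
sums $\sum_I a_I\, d_I X$, with $a_I$ in the unit ball of $\Mil_{I^-}$,
form a bounded subset of $L^1$. (For the converse take traces.) Thus
$\Quasi$ contains every bounded process which can serve as an
$L^1$-integrator.
\end{rem}

A \emph{positive measure} is a map $V$ from intervals to positive
elements of $L^1$ such that $V((r,t]) = V((r,s]) + V((s,t])$ for
$r<s<t$. It need be neither countably additive nor adapted.

\begin{lemma}\label{measures}
The following hold.
\begin{enumerate}
\item[(a)] If $A$ is selfadjoint and $\Var(A)<\infty$, there is a
positive measure $U$ with $-U(I) \leq d_I A \leq U(I)$ for all $I$.
\item[(b)] If $x\in\Mil$, there is a positive measure $V$ with
$\norm{y\, d_I x}_2 = \norm{y V(I)^{1/2}}_2$ for all $I$ and all
$y\in\Mil_{I^-}$.
\end{enumerate}
\end{lemma}

\begin{proof}
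(a) Regard $L^1$ as a subspace of $\Mil^*$, and let $U'(I)$ be the
weak* limit along $\Ult$ of $\sum_{K\in\sigma,\,K\subset I}|d_K A|$.
Then $U'$ is additive and $U'(I)\pm d_I A \geq 0$. Let $U(I)$ be the
normal part of $U'(I)$. Taking normal parts is a positive linear map
which fixes $L^1$, so $U$ has the stated properties.

(b) Let $V(I)$ be the weak limit in $L^2$, along $\Ult$, of
$\sum_{K\in\sigma,\,K\subset I} d_K x\, d_K x^*$; it exists by
Lemma~\ref{basic}(c). If $\sigma$ contains $I^\pm$, the elements
$y\, d_K x$ are mutually orthogonal and sum to $y\, d_I x$. Hence
$\norm{y\, d_I x}_2^2 = \tau(y V(I) y^*)$.
\end{proof}

\section{Continuous and purely discontinuous martingales}\label{s: cont}

Following the classical theory (\cite{Mey}), let $\Mart^d$ be the
closure in $L^2$ of the space of martingales $z$ with $z_0 = 0$ and
$\Var(z) < \infty$. Let $\Mart^c$ consist of the martingales $x$ with
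$x_0 = 0$ which are orthogonal to $\Mart^d$. Both spaces are closed
under adjoints. Given a martingale $x$ and $\ve>0$, write
\begin{equation}\label{split}
 d_I x = b_I + k_I, \ \text{ where } \
 b_I := d_I x\; 1_{(\ve,\infty)}(|d_I x|) \ \text{ and so } \
 \norm{k_I}\leq\ve .
\end{equation}
Conditions close to (ii) and (iii) below are studied in~\cite{JuP}.

\begin{propn}\label{continuous}
For a martingale $x$ with $x_0 = 0$, the following are equivalent.
\begin{enumerate}
\item[(i)] $x\in\Mart^c$.
\item[(ii)] For every $\ve>0$,
$\lim_\sigma \sum_{I\in\sigma}\norm{b_I}_2^2 = 0$.
\item[(iii)] For every $\eta>0$ there is a projection $e\in\Mil$ with
$\tau(e^\perp)<\eta$ and
\[
 \lim_\sigma\, \max_{I\in\sigma}\, \sup_{t\in I}
 \norm{(x_t - x_{I^-})e} = 0 .
\]
\end{enumerate}
\end{propn}

\begin{proof}
Assume (i), and put $z^\sigma := \sum_{I\in\sigma}(1-E_{I^-})b_I$. Then
\[
 \norm{z^\sigma}_2 \leq \norm{x}_2, \quad
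 \sum_{I\in\sigma}\norm{d_I z^\sigma}_1 \leq 2\ve^{-1}\norm{x}_2^2
 \quad\text{and}\quad
 \ip{z^\sigma}{x} = \sum_{I\in\sigma}\norm{b_I}_2^2 .
\]
As in Proposition~\ref{Rao}, the weak limit $z$ of $(z^\sigma)$ along
$\Ult$ has finite variation, and $z_0=0$. Therefore
$\lim_\Ult\sum\norm{b_I}_2^2 = \ip{z}{x} = 0$. Since $\Ult$ is
arbitrary, (ii) holds.

Assume (ii). For $n\geq1$ take $\ve = 2^{-n}$, and choose $\sigma_n$
with $\sum_{I\in\sigma_n}\norm{b_I}_2^2 < 8^{-n}\eta/2$. Apply
Lemma~\ref{maximal} to each $b_I$, with $\lambda = 2^{-n}$, and let $e$
be the infimum of all the resulting projections. Then
$\tau(e^\perp)<\eta$. For $t\in I\in\sigma_n$ we have
$x_t - x_{I^-} = E_t b_I + E_t k_I$, so
$\norm{(x_t - x_{I^-})e}\leq 3\cdot2^{-n}$. The maximum in (iii) is thus
at most $6\cdot 2^{-n}$ for all $\sigma\supset\sigma_n$.

Assume (iii), and let $z$ be a martingale of finite variation with
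$z_0=0$. Then
\[
 |\ip{z}{x}| \leq \Var(z)\max_{I\in\sigma}\norm{d_I x\, e}
 + \norm{z}_2\Big(\sum_{I\in\sigma}
 \norm{d_I x\, e^\perp}_2^2\Big)^{1/2}.
\]
The first term tends to zero. By Lemma~\ref{basic}(c), for any
$y\in\Mil$ the square root is at most
$\norm{x-y}_2 + \sqrt3\,\norm{y}\,\eta^{1/4}$. Letting $\eta\to0$, and
then $y\to x$, gives (i).
\end{proof}

When $\Time=[0,1]$, the limit in (iii) vanishes exactly when
$t\mapsto x_t e$ is norm-continuous.

For $X = m + A$ as in Proposition~\ref{Rao}, define the
\emph{continuous martingale part} $X^c$ to be the component of $m$ in
$\Mart^c$, and put $X^d := X - X^c$. Two choices of $m$ differ by a
martingale of finite variation, so $X^c$ is well defined. By
construction, there are decompositions
\begin{equation}\label{three}
 X^d = F + r, \ \text{ with } \Var(F)<\infty \text{ and } r
 \text{ a martingale of arbitrarily small $L^2$-norm.}
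\end{equation}
If $X$ is selfadjoint then so is $X^c$, and $F$ and $r$ may be taken
selfadjoint.

\begin{lemma}\label{cross}
Let $c\in\Mart^c$ and $X\in\Semi$. Then, uniformly over families of
contractions $g_I\in\Mil$,
\[
 \lim_\sigma \sum_{I\in\sigma}\big(\norm{d_I c\; g_I\, d_I X^d}_1
 + \norm{d_I X^d\, g_I\, d_I c}_1\big) = 0 .
\]
\end{lemma}

\begin{proof}
Use~\eqref{split} for $c$, and~\eqref{three}. Each of the two norms is
at most
\[
 \norm{b_I}_2\norm{d_I X^d}_2 + \ve\norm{d_I F}_1
 + \norm{d_I c}_2\norm{d_I r}_2 .
\]
By Proposition~\ref{continuous}(ii), the sum of these has upper limit
at most $\ve\Var(F) + \norm{c}_2\norm{r}_2$. Let $\ve\to0$ and then
$\norm{r}_2\to0$.
\end{proof}

\section{Left limits}\label{s: left}

Let $\sigma\subset\sigma'$ be partitions and let $Y = (Y_t)$ be a
bounded family in $\Mil$. For $K\in\sigma'$, let $I\in\sigma$ be the
interval containing $K$, and put $\Delta_K Y := Y_{K^-} - Y_{I^-}$.
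For a positive measure $V$ define the seminorm
\[
 N_V(Y) = N_V(Y;\sigma,\sigma') := \Big(\sum_{K\in\sigma'}
 \norm{\Delta_K Y\; V(K)^{1/2}}_2^2\Big)^{1/2}.
\]
This is the mean square distance, with respect to $V$, between the
step approximations to $Y$ determined by $\sigma$ and $\sigma'$. All
that follows depends on the next result.

\begin{thm}\label{left limits}
For every $X\in\Quasi$ and every positive measure $V$,
\[
 \lim_\sigma\ \sup_{\sigma'\supset\sigma} N_V(X;\sigma,\sigma') = 0 .
\]
\end{thm}

\begin{proof}
Put $v := V((0,1])$. We may suppose that $X$ is selfadjoint,
$\norm{X}_\infty\leq1$ and $\tau(v)\leq1$. Fix $\ve>0$, and choose
$\eta>0$ such that $\tau(pv)\leq\ve^2$ for every projection $p$ with
$\tau(p)<\eta$.

\emph{Step 1: cutting down.}
Write $X = c + r + F$, where $c = X^c$ and $r$ and $F$ are selfadjoint
and as in~\eqref{three}. Take $\norm{r}_2$ so small that
Lemma~\ref{maximal} gives a projection $e_1$ with
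$\tau(e_1^\perp)<\eta/3$ and $\sup_t\norm{r_t e_1}\leq\ve$. Let $e_2$ be
given by Proposition~\ref{continuous}(iii) for $c$, with
$\tau(e_2^\perp)<\eta/3$. Let $e_3 = 1_{[0,C]}(v)$, with $C$ so large
that $\tau(e_3^\perp)<\eta/3$. Set
\[
 e := e_1\wedge e_2\wedge e_3 \ \text{ and } \ W(I) := eV(I)e .
\]
Then $W$ is a positive measure with $W((0,1])\leq C$. The families
$(r_t e)$ and $(c_t e)$ are bounded, the latter because $c_0 = 0$.
Hence $C' := \sup_t\norm{F_t e}$ is finite too.

For $y\in\Mil$,
\[
 \norm{yV(K)^{1/2}}_2 \leq \norm{y e\, W(K)^{1/2}}_2
 + \norm{y}\,\norm{e^\perp V(K)^{1/2}}_2 .
\]
Since $\tau(e^\perp v)\leq\ve^2$, it follows that
\[
 N_V(X) \leq N_W(ce) + N_W(re) + N_W(Fe) + 2\ve .
\]
Here $N_W(re)\leq2\ve$, and
$N_W(ce)\leq\max_{I\in\sigma}\sup_{t\in I}\norm{(c_t-c_{I^-})e}$, which
tends to zero. It remains to show that $N_W(Fe)\to0$, uniformly in
$\sigma'$.

\emph{Step 2: summation by parts.}
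Fix $I\in\sigma$, and let $K_1,\dots,K_n$ be the intervals of $\sigma'$
in $I$, in increasing order. Put
\[
 w_0 := 0,\quad w_j := (F_{K_j^+} - F_{I^-})e,\quad
 W^{K_j} := \sum\nolimits_{l>j} W(K_l).
\]
The contribution of $I$ to $N_W(Fe)^2$ is
\[
 \sum_j \tau\big(w_{j-1}^* w_{j-1} W(K_j)\big)
 = \sum_j \tau\big((w_j^* w_j - w_{j-1}^* w_{j-1})W^{K_j}\big).
\]
With $\delta_j := d_{K_j}F\, e$ we have
$w_j^* w_j - w_{j-1}^* w_{j-1} = w_j^*\delta_j + \delta_j^* w_{j-1}$.
As $\norm{w_j}\leq2C'$ and $eW^K = W^K$, we deduce that
\[
 N_W(Fe)^2 \leq 4C'\sum_{K\in\sigma'}\norm{W^K d_K F}_1 .
\]

\emph{Step 3: positivity.}
Let $U$ be a positive measure dominating $F$, as in
Lemma~\ref{measures}(a). By Lemma~\ref{domination}, and since
$(W^K)^2\leq C\,W^K$,
\[
 \norm{W^K d_K F}_1^2 \leq C\,\tau\big(U(K)\big)\,
 \tau\big(U(K)W^K\big).
\]
Set $O(\sigma) := \sum_{I\in\sigma}\tau(U(I)W(I))$. The difference
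$O(\sigma) - O(\sigma')$ is the sum of the numbers $\tau(U(K)W(L))$
over ordered pairs of distinct $K,L\in\sigma'$ lying in a common
interval of $\sigma$. All of these are nonnegative. So $O$ decreases to
a limit $O_\infty\geq0$, and
\[
 \sum_{K\in\sigma'}\tau\big(U(K)W^K\big)
 \leq O(\sigma) - O(\sigma') \leq O(\sigma) - O_\infty .
\]
The Cauchy--Schwarz inequality now gives
\[
 N_W(Fe)^2 \leq 4C'\Big(C\,\tau\big(U((0,1])\big)\,
 \big(O(\sigma) - O_\infty\big)\Big)^{1/2}\to0 .
\]
Thus the upper limit in the statement is at most $4\ve$.
\end{proof}

\section{Stochastic integrals and quadratic variation}\label{s: bracket}

We integrate over the whole of $\Time$. Integrals and brackets up to
time $t$ are obtained by replacing $\Time$ with $\{s: s\leq t\}$.

\begin{thm}\label{integrals}
Let $a,b\in\Quasi$ and $X\in\Semi$. Then the limit
\[
 \int a_-\, dX\; b_- := \lim_\sigma\sum_{I\in\sigma}
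 a_{I^-}\, d_I X\; b_{I^-}
\]
exists in $L^1$. If $X$ is a martingale then it exists in $L^2$.
\end{thm}

\begin{proof}
Call the sum $S_\sigma$. For $\sigma'\supset\sigma$, in the notation of
Section~\ref{s: left},
\[
 S_{\sigma'} - S_\sigma = \sum_{K\in\sigma'}\Delta_K a\; d_K X\, b_{K^-}
 + \sum_{K\in\sigma'} a_{I^-}\, d_K X\,\Delta_K b .
\]
We estimate the first sum; the second is handled in the same way after
taking adjoints. By Proposition~\ref{Rao} there are two cases.

Let $X = x$ be a martingale. The terms of $S_\sigma$ are orthogonal, so
$\norm{S_\sigma}_2\leq\norm{a}_\infty\norm{b}_\infty\norm{x}_2$, and we
may assume that $x\in\Mil$. The terms of the first sum are orthogonal
too. Its $L^2$-norm is therefore at most $\norm{b}_\infty N_V(a)$, with
$V$ as in Lemma~\ref{measures}(b).

Let $X = A$ have finite variation; we may assume it selfadjoint. With
$U$ as in Lemma~\ref{measures}(a), Lemma~\ref{domination} shows that
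the first sum has $L^1$-norm at most
$\norm{b}_\infty\,\tau(U((0,1]))^{1/2} N_U(a)$.

In both cases Theorem~\ref{left limits} shows that the net is Cauchy.
\end{proof}

We come to the main result.

\begin{thm}\label{main}
Let $X$ and $Y$ be semimartingales, for instance any two
$L^2$-martingales. Then the following hold.
\begin{enumerate}
\item[(a)] The limit
$[X,Y] := \lim_\sigma\sum_{I\in\sigma} d_I X\, d_I Y$ exists in
$L^1$-norm.
\item[(b)] $[X,Y] = [X^c,Y^c] + [X^d,Y^d]$.
\item[(c)] If $X,Y\in\Quasi$ then
\[
 X_1Y_1 = X_0Y_0 + \int X_-\, dY + \int dX\; Y_- + [X,Y].
\]
\end{enumerate}
\end{thm}

\begin{proof}
For $X,Y\in\Quasi$, sum~\eqref{parts} over $I\in\sigma$ and apply
Theorem~\ref{integrals}. This proves (c), and (a) in that case. Bounded
martingales lie in $\Quasi$ and are dense in $L^2$, so $\Quasi$ is dense
in $\Semi$ for the seminorm $\energy{\cdot}$. The estimate~\eqref{CS}
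is uniform in $\sigma$, so (a) holds in general. Part (b) follows from
Lemma~\ref{cross}.
\end{proof}

\begin{cor}\label{Lp}
Let $2\leq p<\infty$ and $x,y\in L^p$. Then $[x,y]_\sigma\to[x,y]$ in
$L^{p/2}$ and, with constants depending only on $p$,
\[
 \norm{x - x_0}_p^2 \asymp
 \max\big\{\norm{[x^*,x]}_{p/2},\ \norm{[x,x^*]}_{p/2}\big\}.
\]
\end{cor}

\begin{proof}
The displayed equivalence holds for each $[\cdot,\cdot]_\sigma$, with
constants depending only on $p$, by the Burkholder--Gundy inequality of
Pisier and Xu (\cite{PiX}). With H\"older's inequality for rows and
columns, it gives
$\norm{[x,y]_\sigma}_{p/2}\leq C_p\norm{x}_p\norm{y}_p$. So we may take
$x,y\in\Mil$. The net is then bounded in $L^p$ and convergent in $L^1$,
hence convergent in $L^{p/2}$.
\end{proof}

\begin{rems}
(i) If $\Time = [0,1]$ and $x,y$ are right-continuous in $L^2$, then
$[x,y]_\sigma\to[x,y]$ as the \emph{mesh} of $\sigma$ tends to zero.
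Indeed, fix $\sigma_0$. For $\sigma$ of small mesh,
$[x,y]_\sigma - [x,y]_{\sigma\cup\sigma_0}$ is a sum of at most
$|\sigma_0|$ terms
$d_{(s,r]}x\; d_{(r,t]}y + d_{(r,t]}x\; d_{(s,r]}y$, with $r$ a point of
$\sigma_0$. These tend to zero by right-continuity.

(ii) The sums in Theorems~\ref{integrals} and~\ref{main} also converge
along every increasing sequence $(\sigma_n)$ of partitions. To see
this, replace $\Time$ by $\bigcup_n\sigma_n$. Conversely, a net indexed
by partitions which is Cauchy along every increasing sequence is itself
Cauchy.

(iii) For $x\in\Mil$ and $1\leq p<\infty$, the numbers
$\norm{[x^*,x]_\sigma^{1/2}}_p$ converge to $\norm{[x^*,x]^{1/2}}_p$.
The Hardy norms which are defined in~\cite{JuP} as ultrafilter limits
of such numbers are thus genuine limits, and do not depend on the
ultrafilter.
\end{rems}

Classically every $L^1$-bounded martingale has a finite square
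function. The familiar difference between rows and columns shows that
here the exponent $2$ cannot be lowered.

\begin{example}
Let $\Mil_0 = \bigotimes_{k\geq1} M_{2^k}(\mathbb{C})$, with matrix
units $e^{(k)}_{jl}$. Adjoin independent central signs
$\epsilon_{kl}$ ($l\leq2^k$) one at a time, in lexicographic order, and
put $x = \sum_k\sum_l\epsilon_{kl}e^{(k)}_{1l}$. The $k$th block has
$L^p$-norm $2^{k/2-k/p}$, so $x\in L^p$ for all $p<2$. Each block
contributes $\sum_l e^{(k)}_{ll} = 1$ to $[x^*,x]_\sigma$, once $\sigma$
separates its signs. So $[x^*,x]_\sigma$ eventually exceeds every
scalar.
\end{example}

\section{It\^o's formula and unitary exponentials}\label{s: Ito}

As in~\cite{BiS}, we use Fourier integrals for the functional calculus.
\emph{For this section fix}
\[
 f(\lambda) = \int_\Real e^{iu\lambda}\mu(du), \ \text{ where } \
 \int_\Real(1+u^2)\,|\mu|(du)<\infty .
\]
Every $C^3$-function agrees with such an $f$ on any given bounded
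interval. For selfadjoint $x,h\in L^2$ put
\begin{align*}
 Df(x)h &:= \int\mu(du)\, iu\int_0^1
 e^{i\alpha ux}\, h\, e^{i(1-\alpha)ux}\,d\alpha, \\
 \tfrac12 D^2f(x)(h,h) &:= \int\mu(du)\,(iu)^2\int_\Sigma
 e^{i\alpha_0ux}\, h\, e^{i\alpha_1ux}\, h\, e^{i\alpha_2ux}\,d\alpha,
\end{align*}
where $\Sigma = \{\alpha_j\geq0,\ \alpha_0+\alpha_1+\alpha_2 = 1\}$
carries the measure $d\alpha_0\,d\alpha_1$. Two applications of
Lemma~\ref{Duhamel} show that the remainder
$R_f(x,h) := f(x+h) - f(x) - Df(x)h$ is given by
\begin{equation}\label{remainder}
 R_f(x,h) = \int\mu(du)\,(iu)^2\int_\Sigma
 e^{i\alpha_0u(x+h)}\, h\, e^{i\alpha_1ux}\, h\,
 e^{i\alpha_2ux}\,d\alpha .
\end{equation}

\begin{thm}\label{Ito}
Let $X$ be a selfadjoint semimartingale. Then $f(X)\in\Quasi$, the
limits
\begin{align*}
 \int Df(X_-)\,dX &:= \lim_\sigma\sum_{I\in\sigma} Df(X_{I^-})\,d_I X,\\
 \int D^2f(X_-)(dX^c,dX^c) &:= \lim_\sigma\sum_{I\in\sigma}
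 D^2f(X_{I^-})(d_I X^c,d_I X^c),\\
 J_f(X) &:= \lim_\sigma\sum_{I\in\sigma} R_f(X_{I^-},d_I X^d)
\end{align*}
exist in $L^1$-norm, and
\[
 f(X_1) = f(X_0) + \int Df(X_-)\,dX
 + \frac12\int D^2f(X_-)(dX^c,dX^c) + J_f(X).
\]
\end{thm}

\begin{proof}
We have
\begin{equation}\label{Taylor}
 d_I f(X) = Df(X_{I^-})\,d_I X + R_f(X_{I^-},d_I X).
\end{equation}
The map $Df(X_{I^-})$ commutes with $E_{I^-}$ and is bounded on $L^1$,
uniformly in $I$. Also $\norm{R_f(x,h)}_1\leq C_f\norm{h}_2^2$,
by~\eqref{remainder}. Hence $f(X)\in\Quasi$, by
Lemma~\ref{basic}(a). In particular $e^{iuX}\in\Quasi$ for each
$u\in\Real$.

\emph{The first two limits.}
For fixed $(u,\alpha)$, the first integrand gives a sum of the kind
treated in Theorem~\ref{integrals}. The second gives a sum
\[
 \sum_{I\in\sigma} a_{I^-}\, d_I X^c\, a'_{I^-}\, d_I X^c\, a''_{I^-}
 = [y^\sigma,z^\sigma]_\sigma,
\]
where $a,a',a''\in\Quasi$ are unitary-valued,
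$y^\sigma := \sum a_{I^-}\,d_I X^c\,a'_{I^-}$ and
$z^\sigma := \sum d_I X^c\,a''_{I^-}$. By Theorem~\ref{integrals},
$y^\sigma\to y$ and $z^\sigma\to z$ in $L^2$. So this sum tends to
$[y,z]$, by~\eqref{CS} and Theorem~\ref{main}. Both sums are bounded in
$L^1$, uniformly in $\sigma$, $u$ and $\alpha$, and the same arguments
give convergence along any increasing sequence of partitions. Dominated
convergence, and Remark (ii) of Section~\ref{s: bracket}, now give the
first two limits.

\emph{Separating the jumps.}
For $I\in\sigma$ abbreviate $x = X_{I^-}$, $c = d_I X^c$ and
$j = d_I X^d$. In view of~\eqref{Taylor}, both the third limit and the
formula will follow once we show that
\[
 \sum_{I\in\sigma}\big\lVert R_f(x,c+j) - \tfrac12D^2f(x)(c,c)
 - R_f(x,j)\big\rVert_1\to0 .
\]
Put $\theta = \alpha_0u$ and $g = e^{i\alpha_1ux}$. Apart from the
factor $(iu)^2$, and a unitary on the right, the integrand of this
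expression is
\[
 e^{i\theta(x+c+j)}(cgj + jgc) + G\,cgc + H\,jgj,
\]
where $G := e^{i\theta(x+c+j)} - e^{i\theta x}$ and
$H := e^{i\theta(x+c+j)} - e^{i\theta(x+j)}$. The sum over $I$ of its
$L^1$-norms is uniformly bounded, so it is enough to show that this sum
tends to zero uniformly for $u$ in bounded sets. The first term is
covered by Lemma~\ref{cross}. For the others, by the Cauchy--Schwarz
inequality, it suffices that $\sum\norm{Gc}_2^2$ and
$\sum\norm{Hj}_2^2$ tend to zero in this way.

Split $c = b + k$ as in~\eqref{split}, and put
$\beta_\sigma := (\sum\norm{b}_2^2)^{1/2}$, which tends to zero. Since
$\norm{G}\leq2$ and $\norm{G}_2\leq|u|\norm{d_I X}_2$,
\[
 \Big(\sum\norm{Gc}_2^2\Big)^{1/2}
 \leq 2\beta_\sigma + \ve|u|\,\energy{X}.
\]
Next, inserting $e^{i\theta(x+j+k)}$ gives $H = H' + H''$, where
$\norm{H'}\leq\ve|u|$, $\norm{H''}\leq2$ and
$\norm{H''}_2\leq|u|\norm{b}_2$. Write $X^d = Y + r$, with $Y\in\Quasi$
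and $r$ a martingale of small $L^2$-norm. Then
\[
 \Big(\sum\norm{Hj}_2^2\Big)^{1/2} \leq \ve|u|\,\energy{X^d}
 + 2|u|\,\norm{Y}_\infty\beta_\sigma + 2\norm{r}_2 .
\]
Take the upper limit in $\sigma$, and then let $\ve$ and $\norm{r}_2$
tend to zero.
\end{proof}

\begin{rem}
The term $J_f(X)$ is the sum over jumps. It vanishes whenever
$\lim_\sigma\sum_I\norm{d_I X^d}_2^2 = 0$, and in particular for every
$X\in\Mart^c$.
\end{rem}

Unitary evolutions are usually constructed under a boundedness
assumption on the coefficients of the driving martingale. With a trace,
square-integrability is enough.

\begin{thm}\label{exponential}
Let $x$ be a selfadjoint $L^2$-martingale. Then the products
$U^\sigma(x) := \prod_{I\in\sigma}e^{i\,d_I x}$, with time increasing to
the right, converge in $L^2$ to a unitary element of $\Mil$.
\end{thm}

\begin{proof}
For unitaries $U,U'$ we have
$\norm{U'-U}_2^2\leq2|\tau(U'U^*)-1|$. Write $U^\sigma_t$ for the
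product up to a point $t$ of $\sigma$.

Let $y$ be a second selfadjoint martingale, and put $a = d_I x$ and
$b = d_I y$. The increment of $U^\sigma_t(x)U^\sigma_t(y)^*$ over $I$
is $e^{ia}e^{-ib}-1$, multiplied on each side by a unitary from
$\Mil_{I^-}$. Now
\[
 e^{ia}e^{-ib} - 1 - i(a-b) = i\int_0^1
 \big(e^{i\theta a}(a-b)e^{-i\theta b} - (a-b)\big)\,d\theta
\]
has $L^1$-norm at most
$\frac12(\norm{a}_2+\norm{b}_2)\norm{a-b}_2$, and $E_{I^-}(a-b) = 0$.
Summing,
\[
 \norm{U^\sigma(x) - U^\sigma(y)}_2^2
 \leq(\norm{x}_2+\norm{y}_2)\norm{x-y}_2 .
\]
We may therefore assume that $x\in\Mil$.

Let $\sigma'\supset\sigma$. For points $t$ of $\sigma'$ with
$I^-\leq t\leq I^+$, where $I\in\sigma$, put
\[
 Z_t := U^{\sigma'}_t\, e^{-i(x_t-x_{I^-})}\,(U^\sigma_{I^-})^* .
\]
The definitions agree at the points of $\sigma$, $Z_0 = 1$ and
$Z_1 = U^{\sigma'}(U^\sigma)^*$. For $K\in\sigma'$ write
$w = \Delta_K x$ and $d = d_K x$. Then
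\[
 d_K Z = U^{\sigma'}_{K^-}\big(e^{id}e^{-i(w+d)} - e^{-iw}\big)
 (U^\sigma_{I^-})^* .
\]
Expand the middle factor in words in $w$ and $d$. Words in $w$ alone
cancel, as do words in $d$ alone. Words containing $d$ exactly once are
annihilated by $E_{K^-}$. Each remaining word contains a block $wd$ or
$dw$, and a further letter $d$. If it has length $n$, its $L^1$-norm is
at most $(2\norm{x})^{n-3}\norm{wd}_2\norm{d}_2$. The coefficients of
these words of length $n$ have absolute sum at most $3^n/n!$. So there
is a constant $C$, depending only on $\norm{x}$, such that
\[
 |\tau(Z_1)-1| \leq C\sum_{K\in\sigma'}\norm{wd}_2\norm{d}_2
 \leq C\norm{x}_2\,N_V(x;\sigma,\sigma'),
\]
with $V$ as in Lemma~\ref{measures}(b). By Theorem~\ref{left limits}
the net is Cauchy in $L^2$. The unitary group of $\Mil$ is closed in
$L^2$, so the proof is complete.
\end{proof}

\section{Filtrations with a separating vector}\label{s: III}

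\emph{For this section $\Mil$ is any von Neumann algebra on a Hilbert
space $\Hil$ with a cyclic and separating unit vector $\xi$, and we
assume that there are conditional expectations $E_t$ onto $\Mil_t$
preserving the vector state $\varphi$ of $\xi$.} The quasifree
filtrations of~\cite{LM} are of this kind. Let $P_t$ be the projection
onto the closure of $\Mil_t\xi$, and put $P_I := P_{I^+} - P_{I^-}$ and
$\Xi := \Mil'\xi$. Then $P_t\,a\xi = E_t(a)\xi$, and $P_t$ commutes with
$\Mil_s$ for $s\leq t$. By Takesaki's theorem
(\cite{Tak}, Theorem IX.4.2), each $\Mil_t$ is invariant under the
modular group, and $P_t$ commutes with the modular conjugation $J$.

\begin{thm}\label{type III}
The following hold.
\begin{enumerate}
\item[(a)] For all $\zeta,\eta\in\Hil$, the normal functionals
$a\mapsto\sum_{I\in\sigma}\ip{P_I\zeta}{aP_I\eta}$ converge in the norm
of $\Mil_*$.
\item[(b)] For all $b\in\Mil$, the operators
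$L_\sigma(b) := \sum_{I\in\sigma}E_{I^-}(b)P_I$ converge strongly.
\item[(c)] For all $a\in\Mil$, the limit
$a^+ := \lim_\sigma\sum_{I\in\sigma}P_I\,a\,P_{I^-}$ exists strongly on
$\Xi$, the limit $a^\circ := \lim_\sigma\sum_{I\in\sigma}P_I\,a\,P_I$
exists in the weak operator topology and, for $\zeta,\eta\in\Xi$,
\[
 \ip{\zeta}{a\eta} = \ip{\zeta}{P_0aP_0\eta} + \ip{\zeta}{a^+\eta}
 + \ip{\zeta}{a^\circ\eta} + \ip{(a^*)^+\zeta}{\eta}.
\]
\end{enumerate}
\end{thm}

Part (a) is~\eqref{intro} for the vector martingales $(P_t\zeta)$ and
$(P_t\eta)$. The last three terms in (c) are the creation, preservation
and annihilation parts of $a$.

\begin{proof}
We use Haagerup's reduction (\cite{HJX}, Theorem 2.1 and its proof),
which provides the following. Let $\Ril$ be the crossed product of
$\Mil$ by the modular action of the discrete group $G$ of dyadic
rationals. Let $\lambda(g)$ be the implementing unitaries and
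$\hat\varphi$ the dual state. There are invertible positive elements
$h_n\in\lambda(G)''$, lying in the centraliser of $\hat\varphi$, such
that the centralisers $\Ril_n$ of the states
$\varphi_n := \hat\varphi(h_n\,\cdot)$ increase, contain $h_n$, and have
weakly dense union in $\Ril$.

The algebras $\Ril(t) := \Mil_t\vee\lambda(G)''$ are invariant under the
modular group of $\hat\varphi$. So they admit
$\hat\varphi$-preserving expectations, which extend the $E_t$ and for
which we keep the same notation. It suffices to prove (a) and (b) for
$\Ril$, in its GNS representation with cyclic vector $\hat\xi$, and then
restrict to the closure of $\Mil\hat\xi$. Since $h_n\in\Ril(t)$, each
$E_t$ preserves $\varphi_n$. It therefore commutes with the modular
group of $\varphi_n$, and leaves $\Ril_n$ invariant. Thus
$(\Ril_n\cap\Ril(t))_t$ is a filtration of the tracial algebra
$(\Ril_n,\varphi_n)$. The vector $\xi_n := h_n^{1/2}\hat\xi$ represents
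$\varphi_n$ and satisfies $P_t\,x\xi_n = E_t(x)\xi_n$. The spaces
$\Ril_n\xi_n = \Ril_n\hat\xi$ increase and have dense union.

(a) The functionals have norm at most $\norm{\zeta}\norm{\eta}$, so we
may take $\zeta = x\xi_n$ and $\eta = y\xi_n$, with $x,y\in\Ril_n$. The
functional is then $a\mapsto\varphi_n(a\,[y,x^*]_\sigma)$. For
$k\in\Ril_n$ the functional $\varphi_n(\,\cdot\,k)$ has norm at most
$\varphi_n(|k|)$, so Theorem~\ref{main} applies.

(b) As $\norm{L_\sigma(b)}\leq\norm{b}$, it is enough to consider
$\eta = x\xi_n$ with $x\in\Ril_n$. If $b\in\Ril_m$, for some $m\geq n$,
then $L_\sigma(b)\eta$ converges by Theorem~\ref{integrals}. For any
$b\in\Ril$, the Kadison--Schwarz inequality and Lemma~\ref{basic}(c)
give
\[
 \norm{L_\sigma(b)\eta}^2 \leq \varphi_n\Big(b^*b\sum_{I\in\sigma}
 E_{I^-}(d_I x\,d_I x^*)\Big)
 \leq 5\norm{x}^2\,\norm{b}\,\norm{b\xi_n}.
\]
This is uniform in $\sigma$, so (b) follows from Kaplansky's Density
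Theorem.

(c) Let $\eta = JbJ\xi$, with $b\in\Mil$. Then
$P_s\eta = JE_s(b)J\xi$, and so
\[
 \sum_{I\in\sigma}P_I\,a\,P_{I^-}\eta
 = \sum_{I\in\sigma}P_I\,JE_{I^-}(b)J\,a\xi = JL_\sigma(b)J\,a\xi,
\]
which converges by (b). The existence of $a^\circ$ is immediate from
(a). The formula is the limit of the identity
$a = P_0aP_0 + \sum_I(P_IaP_{I^-} + P_IaP_I + P_{I^-}aP_I)$.
\end{proof}

The separating property is essential. The following is a one-particle
form of the example in~\cite{JoM}.

\begin{example}
On the symmetric Fock space over $L^2[0,1]$, let $P_t$ be the second
quantisation of $p_t$, the operator of multiplication by $1_{[0,t]}$.
Let $a$ act as the compressed Hilbert transform $h$ on the one-particle
space, and as zero on its orthogonal complement. Let $\eta$ be the
one-particle vector given by the constant function $1$. For
$I = (k/n,(k+1)/n]$ and $t\in I$,
\[
 (h\,p_{I^-}\eta)(t) = \frac1\pi\log\frac{t}{t-I^-}
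 \geq\frac1\pi\log(k+1).
\]
So, along the uniform partitions,
$\sum_I\norm{P_IaP_{I^-}\eta}^2\to\infty$, and the sums defining
$a^+\eta$ are unbounded. The vacuum conditional expectations $a_t$ of
$a$ form a bounded martingale with $a_t\eta = p_thp_t\eta$. We have
$P_I(d_Ia)\eta = P_IaP_{I^-}\eta + P_IaP_I\eta$ and
$\sum_I\norm{P_IaP_I\eta}^2\leq1$. Hence
$\ip{\eta}{[a^*,a]_\sigma\eta}\to\infty$ along these partitions as well.
\end{example}

\renewcommand{\thesection}{\Alph{section}}
\section*{Appendix: Three estimates in tracial algebras}
\setcounter{section}{1}\setcounter{propn}{0}

The setting here is that of Section~\ref{s: quasi}. Cuculescu's
inequality (\cite{Cuc}) states that, for positive $y\in L^1$,
$\lambda>0$ and a finite set of times, there is a projection $q$ with
$\tau(q^\perp)\leq\tau(y)/\lambda$ and $qE_t(y)q\leq\lambda$ at each of
those times.

\begin{lemma}\label{maximal}
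For $x\in L^2$ and $\lambda>0$, there is a projection $e\in\Mil$ with
\[
 \tau(e^\perp)\leq2\lambda^{-2}\norm{x}_2^2 \ \text{ and } \
 \sup\nolimits_{t\in\Time}\norm{E_t(x)e}\leq2\lambda .
\]
\end{lemma}

\begin{proof}
Since $x_t^*x_t\leq E_t(x^*x)$, Cuculescu's inequality gives
projections $q_\sigma$ with
$\tau(q_\sigma^\perp)\leq\lambda^{-2}\norm{x}_2^2$ and
$\norm{x_tq_\sigma}\leq\lambda$ at the points $t$ of $\sigma$. Their
weak* limit $h$ along $\Ult$ satisfies $0\leq h\leq1$,
$\tau(1-h)\leq\lambda^{-2}\norm{x}_2^2$ and $\norm{x_th}\leq\lambda$ for
all $t$. Take $e = 1_{[1/2,1]}(h)$. Then $e^\perp\leq2(1-h)$, and
$e = hg$ with $\norm{g}\leq2$.
\end{proof}

\begin{lemma}\label{domination}
If $-u\leq h\leq u$ in $L^1$ and $y\in\Mil$, then
$\norm{yh}_1\leq\norm{yu^{1/2}}_2\,\tau(u)^{1/2}$.
\end{lemma}

\begin{proof}
The Hermitian form $\tau(a^*hb)$ on $\Mil$ is dominated by the positive
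form $\tau(a^*ub)$, so
$|\tau(a^*hb)|^2\leq\tau(a^*ua)\,\tau(b^*ub)$. Take $a = y^*$, and $b$
unitary with $\tau(yhb) = \norm{yh}_1$.
\end{proof}

\begin{lemma}\label{Duhamel}
For selfadjoint $x,h\in L^2$ and $u\in\Real$,
\[
 e^{iu(x+h)} - e^{iux} = iu\int_0^1
 e^{i\alpha u(x+h)}\,h\,e^{i(1-\alpha)ux}\,d\alpha .
\]
In particular $\norm{e^{iu(x+h)} - e^{iux}}_p\leq|u|\,\norm{h}_p$ for
$p = 2$ and $p=\infty$.
\end{lemma}

\begin{proof}
Differentiate $\alpha\mapsto e^{i\alpha u(x+h)}e^{i(1-\alpha)ux}$ in
$L^2$. The product rule applies, since both factors are unitary,
strongly continuous, and continuously differentiable in $L^2$.
\end{proof}

\end{document}
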